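\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathbb M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
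\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title{Generic invariance of cones for Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

In a projective family, the set of divisor classes on the total space
which are nef, movable or pseudo-effective on a fiber is constant
outside a countable union of proper subvarieties of the base. In
general finitely many subvarieties do not suffice, even for a single
real divisor on a family of surfaces \cite{Le14, PS13}. The cones jump
for Calabi--Yau manifolds as well. Wilson \cite{Wi92} and Lutz
\cite{Lu24} describe the jumps for threefolds; see also \cite{Ka97}.
In the Calabi--Yau case, however, one expects them to be confined to a
proper Zariski closed subset. Choi, Li, Li and Zhou \cite{CLLZ25}
prove this for fibers with $H^1(\cO)=H^2(\cO)=0$, assuming the
Morrison--Kawamata cone conjecture and the existence of good minimal
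models for the geometric generic fiber.

We prove the expected statement for the pseudo-effective cone, the
closed movable cone and the volume function. It holds for all klt
Calabi--Yau pairs in every dimension, with no conjecture and no
vanishing assumed. For the nef cone we obtain it in dimension at most
three, and we leave the higher dimensional case open. The finiteness
that the cone conjecture would provide comes here from the
algebraicity of Hodge loci. The last section shows that the result
does not extend to log canonical pairs.

\section{Cones of divisors in a family of Calabi--Yau pairs}

We work over $\mathbb C$. Our main result is the following.

\begin{theorem}\label{thm:main}
  Let $f:(X,B)\to T$ be a family of $n$-dimensional Calabi--Yau pairs.
  Then there is a non-empty Zariski open set $U\subset T$ such that
  for every $\R$-Cartier $\R$-divisor $D$ on $X$
  \begin{enumerate}
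  \item the volume $\vol(D_t)$ is independent of $t\in U$;
  \item if $D_t$ is big, pseudo-effective or movable for one $t\in U$,
    then it is so for all $t\in U$;
  \item if $n\leq 3$, the same holds for nefness and ampleness.
  \end{enumerate}
\end{theorem}

Note that $U$ does not depend on $D$. The terms are used as follows.

\begin{definition}
  A Calabi--Yau pair is a projective klt pair $(X,B)$, with $B$ an
  effective $\Q$-divisor, such that $K_X+B\sim_\Q0$. A family of
  Calabi--Yau pairs is a flat projective morphism $X\to T$ with normal
  connected fibers onto a smooth quasi-projective variety, together
  with an effective $\Q$-divisor $B$ containing no fiber, such that
  $K_X+B\sim_\Q0$ locally over $T$ and all $(X_t,B_t)$ are Calabi--Yau
  pairs.
\end{definition}

\begin{definition}
  Let $D$ be a pseudo-effective $\R$-Cartier divisor on a normal
  projective variety. For a prime divisor $P$ let $\sigma_P(D)$ be the
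  asymptotic multiplicity of \cite[III.1]{Na04}, and put
  $N_\sigma(D)=\sum\sigma_P(D)P$. We call $D$ movable if
  $N_\sigma(D)=0$.
\end{definition}

On a $\Q$-factorial variety the movable classes form the closed
movable cone. We use three standard facts, both for Calabi--Yau pairs
and for families over a curve.

\begin{itemize}
\item[(a)] A small multiple of a big divisor is $\Q$-linearly
  equivalent to a klt adjoint divisor with big boundary. So it has a
  minimal model and an ample model, and only finitely many ample
  models occur along a compact segment of big classes \cite{BCHM10}.
  Along a rational segment of big classes $\sigma_P$ is rationally
  piecewise affine \cite[\S4]{ELMNP06}.
\item[(b)] Since klt singularities are rational, the Albanese variety
  is a birational invariant. So a numerically trivial $\Q$-divisor
  stays $\Q$-Cartier and numerically trivial under birational
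  contractions of Calabi--Yau pairs. In a family, $h^1(\cO)$ is
  constant and $\Pic^0$ is an abelian scheme.
\item[(c)] Minimal model programs are equivariant for connected
  groups. Hence crepant birational Calabi--Yau pairs have the same
  group $\Aut^0(X,B)$.
\end{itemize}

We also need the theorem of Cattani, Deligne and Kaplan.

\begin{theorem}[\cite{CDK95}]\label{thm:CDK}
  Consider a polarised integral variation of Hodge structure of weight
  zero on a smooth variety $S$, and fix $K>0$. The pairs $(s,u)$, where
  $u$ is an integral Hodge class at $s$ of norm at most $K$, form an
  algebraic set which is finite over $S$.
\end{theorem}

\subsection{Families over a curve}

Here $(\cX,\cB)\to C$ is a family of Calabi--Yau pairs over a pointed
curve $(C,0)$. We shrink $C$ around $0$ whenever necessary.

\begin{lemma}\label{lem:contraction}
  Let $\cX\dto\cY$ be a birational contraction onto a normal variety
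  which is projective over $C$. Then $\cY$, with the push-forward of
  $\cB$, is a family of Calabi--Yau pairs, and $X_0\dto Y_0$ is crepant
  birational. If $(X_0,B_0)$ is terminal, then $X_0\dto Y_0$ is a
  birational contraction.
\end{lemma}

\begin{proof}
  By inversion of adjunction $(\cX,\cB+X_0)$ is plt. The divisor $X_0$
  is a whole fiber, so it is not contracted. As $K_\cX+\cB+X_0\sim_\Q0$,
  the map is crepant and $(\cY,\cB_\cY+Y_0)$ is plt. Thus $Y_0$ is
  normal \cite[5.51]{KM98}, and adjunction gives the first assertion.
  The boundary on $Y_0$ is effective, so its prime divisors have
  discrepancy $\leq0$ for $(X_0,B_0)$. This gives the second.
\end{proof}

The next lemma is the usual Matsusaka--Mumford argument.

\begin{lemma}\label{lem:separated}
  Consider two families of Calabi--Yau pairs over $C$, each with a
  relatively ample $\Q$-divisor. An isomorphism of the generic fibers
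  which respects the boundaries and the numerical classes of these
  divisors extends over $0$.
\end{lemma}

\begin{proof}
  On a common resolution the crepant pull-backs of the two pairs
  $(\cX,\cB+X_0)$ differ by a multiple of the fiber over $0$. Each pair
  is log canonical with the central fiber as its only log canonical
  place. So the multiple is zero, and the map is an isomorphism in
  codimension one. By (b), it takes one ample divisor to the other plus
  a relatively numerically trivial $\Q$-Cartier divisor. Hence it is an
  isomorphism.
\end{proof}

The following is a form of the invariance of plurigenera, in the spirit
of \cite{dFH11}. We give the proof since we need the models it
produces.

\begin{proposition}\label{prop:extension}
  Assume that $(X_0,B_0)$ is terminal. Let $G$ be a $\Q$-Cartier
  $\Q$-divisor on $\cX$ such that $G_0$ is big and movable. Then $G$ is
  big over $C$, and it has a minimal model $\cX'$ and an ample model
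  $\cY$ over $C$ such that
  \begin{enumerate}
  \item $\cX\dto\cX'$ is an isomorphism between open sets whose
    complements have codimension at least two in every fiber;
  \item $Y_0$ is the ample model of $G_0$, and $\cX\dto\cY$ is an
    isomorphism at the generic point of every prime divisor of $X_0$
    which is not contracted on $Y_0$;
  \item $\vol(G_0)$ is the volume of $G$ on the generic fiber.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Suppose first that $G$ is big over $C$. Pass to a small
  $\Q$-factorialisation and run a $G$-minimal model program with
  scaling over $C$. We claim that every step is an isomorphism at the
  generic point of every prime divisor $P$ of the central fiber. For
  the $\Q$-factorialisation this holds because $\cX$ is smooth there.
  Assume that it holds up to some step. By Lemma~\ref{lem:contraction}
  the current central fiber is isomorphic to $X_0$ in codimension one,
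  and $G$ restricts to the strict transform of $G_0$, which is movable.
  If $P$ lay in the exceptional locus of the next contraction, it would
  be covered by curves of negative degree on this movable divisor. That
  is impossible.

  The program ends with a model $\cX'$ on which $G$ is semiample over
  $C$. The claim and Lemma~\ref{lem:contraction} give (1) on the
  central fiber, hence on the nearby fibers. Since $Y_0$ is normal, (2)
  follows, using Zariski's main theorem for $\cX'\to\cY$. Both volumes
  in (3) equal the top self-intersection of $G$ on a fiber of $\cX'$.

  In general, let $A$ be relatively ample and let $\lambda_0$ be the
  infimum of those $\lambda\geq0$ for which $G+\lambda A$ is big over
  $C$. For rational $\lambda>\lambda_0$ its volume on the generic fiber
  is $\vol(G_0+\lambda A_0)\geq\vol(G_0)>0$. By continuity
  $G+\lambda_0A$ is big over $C$, and therefore $\lambda_0=0$.
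\end{proof}

\subsection{Deformation of the negative part}

\subsubsection{Preparation of the family}\label{sec:preparation}

For Theorem~\ref{thm:main} we may assume $n\geq2$ and $\dim T>0$, and
we may replace $T$ by an \'etale cover of an open subset. We spread out
a $\Q$-factorial terminalisation of the geometric generic fiber to a
crepant morphism $\mu$ onto the given family. From now on $(X,B)$
denotes the source of $\mu$. After shrinking, all $(X_t,B_t)$ are
terminal, hence smooth in codimension two, and all $X_t$ are
$\Q$-factorial \cite[12.1.10]{KM92}. We may assume that the components
of $B_t$ and the $\mu_t$-exceptional prime divisors are restrictions of
prime divisors on $X$. Fix a relatively ample divisor $H$.

We may also assume that there is a resolution $W\to X$ which is smooth
over $T$ and is an isomorphism over the smooth locus of $f$, and whose
exceptional prime divisors restrict to those of each $W_t\to X_t$. Let
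$\HH_t$ be the quotient of $H^2(W_t,\Z)$ by the classes of these
divisors, taken modulo torsion. This defines a polarisable variation
$\HH$ of weight two. Weil divisors on $X_t$ have classes in $\HH_t$,
and the rational Hodge classes form $N^1(X_t)_\Q$. After a further
\'etale cover we have
$$
\HH_\Q=\Lambda\oplus\VV,
$$
where $\Lambda$ is constant and spanned by classes of Cartier divisors
on $X$, and the following holds for very general $s\in T$.
\begin{itemize}
\item[(i)] $\VV_s$ contains no non-zero Hodge class, and its Hodge
  endomorphisms all come from the algebra $\mathfrak A$ of
  endomorphisms of the variation $\VV$.
\item[(ii)] $\vol(D_s)\leq\vol(D_t)$ for all $D\in\Lambda$ and all
  $t\in T$. We call this minimal value $\vol_{\rm gen}(D)$.
\item[(iii)] If a class in $\Lambda$ contains an effective
  $\Q$-divisor on $X_s$, then it does so on every fiber.
\end{itemize}
Indeed, monodromy acts on the generic Hodge classes of a polarised
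variation through a finite group, which gives (i). Property (ii) is
semicontinuity, and (iii) follows from the properness of the components
of the Hilbert scheme of $W/T$.

A \emph{test curve} at $t$ is a smooth pointed curve $(C,0)$ with a
morphism to $T$ which sends $0$ to $t$ and whose image contains a very
general point. All but countably many points of $C$ then map to very
general points. We write $(\cX,\cB)\to C$ for the induced family.

Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:deform}
  There is a non-empty Zariski open set $U\subset T$ such that for
  every $t\in U$ and every prime divisor $E\subset X_t$
  \begin{enumerate}
  \item if $L\in\Lambda$ is big and movable on $X_t$ and its ample
    model contracts $E$, then $[E]\in\Lambda$;
  \item if $[E]\in\Lambda$ and $E$ is not movable, then $[E]$ contains
    an effective $\Q$-divisor on every fiber.
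  \end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:deform} (1)}

We take polarisations of weight two to be negative definite on real
$(1,1)$-classes, and fix a polarisation $Q$ of $\VV$. Let $t$, $L$ and
$E$ be as in (1), with $t\in T$ arbitrary, and suppose that
$$
[E]=\nu+v,\qquad \nu\in\Lambda,\quad 0\neq v\in\VV_t .
$$
We must show that such points $t$ are not Zariski dense. On a K3
surface $E$ would be a $(-2)$-curve, which bounds $v$; for holomorphic
symplectic manifolds see \cite{Ma13}. In general there is no preferred
quadratic form, and we use one which depends on $L$.

\subsubsection*{Claim 1}
There is a polarisation $q=Q(a\,\cdot,\cdot)$ of $\VV_t$, with
$a\in\mathfrak A$, and a number $0<\kappa\leq2$ with the following
property. If $e$ is $\kappa$ times the $q$-orthogonal projection onto
$\Q v$, then $e$ lies in a lattice of $\End\VV_t$ which depends only on
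the family.

\subsubsection*{Proof of Claim 1}
Choose a test curve at $t$, and let $\psi:\cX'\to\cY$ be given by
Proposition~\ref{prop:extension} for $L$. Embed $\cY$ over $C$ by a
multiple $mL$, and let $\cS\subset\cX'$ be the preimage of a general
linear subspace of codimension $n-2$. The pair on $X'_0$ is terminal,
so $X'_0$ is smooth in codimension two. By Bertini, $S_0$ is a smooth
connected surface in the smooth locus of $X'_0$. Hence $\cS$ is smooth
over a small disc $\Delta\ni0$.

Over $\Delta$, the smooth loci of $\cX/C$ and $\cX'/C$ have a common
open subset $\mathcal U$ with complement of codimension at least two in
every fiber. Removing such a subset from a manifold does not change
$H^2$. So we have maps
$$
H^2(W_\Delta,\Z)\longrightarrow H^2(\mathcal U,\Z)\cong
H^2(\cX'^{\,\rm sm}_\Delta,\Z)\longrightarrow H^2(\cS_\Delta,\Z),
$$
compatible with the same maps on each fiber. They induce a morphism of
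variations $\rho_s:\HH_s\to H^2(S_s,\Z)/{\rm torsion}$ over $\Delta$.
On divisor classes $\rho$ is the restriction of the strict transform.
Put $q(\alpha,\beta)=\rho(\alpha)\cdot\rho(\beta)$.

By Kawamata--Viehweg vanishing, $H^i(X'_0,-jmL)=0$ for $i<n$ and $j>0$.
The Koszul complex shows that $H^2(X'_0,\cO)\to H^2(S_0,\cO)$ is
injective. So $\ker\rho$ has type $(1,1)$, and by (i) $\rho$ is
injective on $\VV$. Again by (i), $\rho(\VV)$ is orthogonal to every
rational class which has type $(1,1)$ on all $S_s$. This applies to
$\rho(\Lambda)$ and to an ample class. Thus $q(\Lambda,\VV)=0$, and $q$
polarises $\VV$ over $\Delta$. Evaluating at a very general point we
get $q|_\VV=Q(a\,\cdot,\cdot)$ with $a\in\mathfrak A$.

As $E$ is contracted, $q(\nu,L)=q(E,L)=0$, while $q(L,L)>0$. The Hodge
index theorem on $S_0$ gives $q(\nu,\nu)\leq0$. Hence
\begin{equation}\label{eq:index}
  q(E,E)\leq q(v,v)<0 .
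\end{equation}
In particular the strict transform $E'\subset X'_0$ meets $S_0$. So
$\psi(E')$ has dimension $n-2$, and $E'|_{S_0}=\ell_1+\dots+\ell_k$ is
the sum of the components of some general fibers of $E'\to\psi(E')$.
Since $E'$ is irreducible, the components of the general fibers form one
irreducible family of curves in the smooth locus of $X'_0$. So the
$\ell_i$ are homologous there, and
$$
q(E,\alpha)=k\,\ell(\alpha),\qquad\text{where }
\ell(\alpha):=\rho(\alpha)\cdot\ell_1 .
$$
The form $\ell$ is integral on $\HH_t$. As $[E]\notin\Lambda$, the
divisor $E$ is not a component of $B_t$. Therefore
$K_{S_0}\cdot\ell_1=-B'_0\cdot\ell_1\leq0$, and adjunction gives
$\ell(E)\geq\ell_1^2\geq-2$. By \eqref{eq:index},
$$
-2\leq\ell(E)\leq\ell(v)<0 .
$$
We take $e(\alpha)=-\ell(\alpha)v=-q(v,\alpha)v/k$, so that
$\kappa=-\ell(v)$. The denominator of $e$ is bounded by that of the
projection $\HH_\Q\to\VV$. \qed

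Since $a$ varies, the norm of $e$ with respect to $Q$ need not be
bounded. We correct this by averaging over $\mathfrak A$.

\subsubsection*{Claim 2}
$\VV_t$ has a non-zero Hodge endomorphism $u$ with image of type
$(1,1)$, whose denominator and $Q$-norm are bounded in terms of the
family.

\subsubsection*{Proof of Claim 2}
Let $(x_i)$ and $(y_i)$ be dual bases of the semisimple algebra
$\mathfrak A$ for the form $\tr_\VV(xy)$, and put
$$
u=\sum x_i\,e\,y_i,\qquad z=\sum y_ix_i .
$$
These do not depend on the bases, even if we use real ones. The
endomorphism $u$ is a Hodge class with bounded denominator, and its
image lies in $\mathfrak Av$. It commutes with $\mathfrak A$, because
$\sum xx_i\otimes y_i=\sum x_i\otimes y_ix$ for all $x\in\mathfrak A$.

Let $\dagger$ be the adjoint for the Hodge metric of $q$. On Hodge
endomorphisms it is the $q$-adjoint, so it preserves $\mathfrak A$.
Choose a real basis $(x_i)$ which is orthonormal for $\tr(xy^\dagger)$.
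Then $y_i=x_i^\dagger$. So $u$ is self-adjoint and positive
semi-definite, and $z$ is positive definite. If $c_z$ is the largest
eigenvalue of the fixed element $z$, then
$$
0<\tr u=\tr(ez)\leq2c_z,\qquad\text{hence}\qquad \tr(u^2)\leq4c_z^2 .
$$
Finally $u$ commutes with $a$, so it is also self-adjoint for $Q$. Thus
$\tr(u^2)$ is its squared $Q$-norm. \qed

By Theorem~\ref{thm:CDK} applied to $\End\VV$, all the pairs $(t,u)$
lie on finitely many irreducible varieties, each finite over $T$. Along
such a variety the image of $u$ is a local system of Hodge
substructures, so it stays non-zero of type $(1,1)$. By (i), none of
these varieties dominates $T$. This proves (1). \qed

\subsubsection{A rigidity statement}

For the second part of Theorem~\ref{thm:deform} we show that near a
general point, a birational modification of the family is determined by
its central fiber.

\begin{proposition}\label{prop:rigid}
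  There is a non-empty Zariski open set $U\subset T$ with the following
  property. Let $C$ be a test curve at $t\in U$ and let $\cX\dto\cZ$ be
  a birational contraction as in Lemma~\ref{lem:contraction}. Let
  $\iota:Z_0\to X_t$ be an isomorphism of pairs such that $\iota^*H_t$
  is numerically the restriction of a $\Q$-Cartier $\Q$-divisor on
  $\cZ$. Then after a finite base change $\iota$ extends to an
  isomorphism of pairs $\cZ\to\cX$ near $0$.
\end{proposition}

\begin{proof}
  Replacing $H$ by a multiple and shrinking $T$, we may assume that the
  $H_t$ are very ample without higher cohomology, and that
  $X\subset\mathbb P^M\times T$ is embedded by the complete linear
  systems. We may also assume that the group scheme of automorphisms of
  $(X,B)$ over $T$ which fix the numerical class of $H$ is smooth; it
  is of finite type. Let $r$ be the index of the general fiber, that is
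  the least $r$ with $r(K+B)\sim0$. We shrink $T$ so that all fibers
  have index $r$.

  Let $\bar\Pi$ be the product of the Hilbert scheme and the Chow
  variety of $\mathbb P^M$ which contains the points
  $\gamma(s)=(X_s,rB_s)$. Let $\Pi\subset\bar\Pi$ be the constructible
  set of points $p=(Z_p,rB_p)$ for which $(Z_p,B_p)$ is a Calabi--Yau
  pair of index $r$. Let $I\subset T\times\Pi$ be the constructible set
  of those $(s,p)$ for which $(X_s,B_s)$ and $(Z_p,B_p)$ are isomorphic
  as numerically polarised pairs.

  \emph{Step 1: periods.} On a pair $(Z,B_Z)$ of index $r$ there is a
  rational $r$-canonical form with divisor $-rB_Z$, unique up to a
  scalar. Let $\hat Z$ be an equivariant resolution of the cyclic cover
  obtained by adjoining an $r$-th root $\omega$ of this form. As the
  pair is klt, $\omega$ is square integrable, hence holomorphic. It
  spans an eigenspace of $H^{n,0}(\hat Z)$: if $g$ is a rational
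  function on $Z$ and $g\omega$ is square integrable, then $g$ has no
  poles, because $B_Z\geq0$.

  The set $\Pi$ is covered by the images of finitely many smooth
  varieties $\Pi_j$, over each of which the $\hat Z_p$ form a smooth
  projective family. Let $\MM_j$ be its primitive $n$-th cohomology.
  After shrinking $T$, the $\hat X_s$ form such a family too. Let $\MM$
  be the subvariation of its $n$-th cohomology whose very general fiber
  is the smallest Hodge substructure containing $H^{n,0}$. We keep only
  those $j$ for which $\MM_j$ and $\MM$ have the same $h^{n,0}$.
  Consider the triples $(s,p,h)$ where $h:\MM_s\to\MM_{j,p}$ is an
  integral morphism of Hodge structures which preserves the intersection
  form. Such an $h$ is a Hodge class of fixed norm in $\Hom(\MM,\MM_j)$.
  By Theorem~\ref{thm:CDK} the triples form an algebraic set. Its image
  $R\subset T\times\Pi$ is constructible.

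  If $s$ is very general and $(Z_p,B_p)$ is crepant birational to
  $(X_s,B_s)$, then $(s,p)\in R$. Indeed $\hat X_s$ and $\hat Z_p$ are
  birational, and the graph of a birational map induces $h$.

  \emph{Step 2: for every $s$, the point $\gamma(s)$ is not in the
  closure of $(R\setminus I)_s$.} Otherwise there is a pointed smooth
  curve $\Gamma\to\bar\Pi$ whose base point maps to $\gamma(s)$ and whose
  other points map to $(R\setminus I)_s$. It carries a family of
  Calabi--Yau pairs: the Weil divisor $r(K+B)$ is trivial on the generic
  fiber, hence near the central fiber, which is irreducible and reduced.
  After a finite base change an open part of $\Gamma$ lifts to the set
  of triples over $s$. There $h$ is flat, so
  $H^{n,0}(\hat Z_p)=h(H^{n,0}(\hat X_s))$ is a constant subsystem. The
  same then holds for its eigenline $\mathbb C\omega$. So the moduli
  part of the canonical bundle formula, which is the canonical extension
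  of this line bundle, has degree zero. By Ambro's theorem
  \cite[Theorem~3.3]{Am05}, a family of Calabi--Yau pairs over a curve
  whose moduli part has degree zero is generically a product after a
  finite base change. The numerical class of the polarisation is
  constant in this product. By Lemma~\ref{lem:separated} the central
  fiber is isomorphic to the general one as a numerically polarised
  pair. So the general point of $\Gamma$ maps to $I_s$, a contradiction.

  \emph{Step 3.} Over a general point of $T$, the fiber of the closure
  of $R\setminus I$ is the closure of its fiber. So there is a non-empty
  open set $U$ over which the graph of $\gamma$ avoids the closure of
  $R\setminus I$. Let $t\in U$, $\cZ$ and $\iota$ be as in the
  statement.

  By (b), some multiple of $\iota^*H_t$ extends to $\cZ$ after an
  \'etale base change. Multiplication by a positive integer is \'etale
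  on the Picard scheme, so $\iota^*H_t$ itself extends. Its sections
  extend as well. We obtain a morphism $C\to T\times\bar\Pi$ which
  sends $0$ to $(t,\gamma(t))$. By Step~1 the very general point of $C$
  maps to $R$, and by the choice of $U$ it maps to $I$. So after a
  finite base change the generic fibers of $\cZ$ and $\cX$ are
  isomorphic as numerically polarised pairs.
  Lemma~\ref{lem:separated} gives an isomorphism $\cZ\to\cX$. On the
  central fiber it differs from $\iota$ by a point of our smooth
  automorphism group scheme, and this point extends to a section after
  an \'etale base change.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:deform} (2)}

If $E$ does not deform, one can flop it in the total space and recover
the same central fiber. This is the elementary modification known for
K3 surfaces, and used for Calabi--Yau threefolds in \cite{Wi92, Lu24}.
We will see that Proposition~\ref{prop:rigid} forbids it.

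Take $U$ as in that proposition, and so small that
$g=\dim\Aut^0(X_t,B_t)$ is constant on $U$. Let $t\in U$ and $E$ be as
in (2), and choose a test curve at $t$. Let $\cE$ be a $\Q$-Cartier
$\Q$-divisor on $\cX$ with
$$
\cE_0=E+\tau,\qquad \tau\equiv0 .
$$
We choose $H$ and $\cE$ so that their supports do not contain $X_0$.
Since $E$ is not movable, there is a largest $c>0$ such that $H_0+cE$
is movable, and $c$ is rational by (a). Put $L=H+c\,\cE$.

We need a simple observation about a big and movable $\Q$-divisor $L_0$
on $X_0$.
\begin{itemize}
\item[($*$)] If the ample model of $L_0$ does not contract a prime
  divisor $P$, then $\sigma_P$ vanishes in a neighbourhood of $[L_0]$.
\end{itemize}
Indeed, on a small modification of $X_0$ the divisor $L_0$ is the
pull-back of an ample divisor by a morphism which is an isomorphism at
the generic point of $P$. So for any divisor $F$, the system $|mL_0+F|$
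is free at that point if $m$ is large and divisible. Convexity of
$\sigma_P$ gives ($*$).

By ($*$), the ample model of $L_0$ contracts $E$. It contracts no other
divisor, since $L_0-cE$ is ample. Let $\cX'$ and $\cY$ be given by
Proposition~\ref{prop:extension} for $L$. By (a), the ample model
$\cX^+$ of $L+\varepsilon\cE$ over $C$ is independent of the small
rational number $\varepsilon>0$, and it maps to $\cY$. We mark strict
transforms by a superscript $+$. Then $L^+$ is pulled back from $\cY$,
and $\cE^+$ is $\Q$-Cartier and ample over $\cY$.

By Lemma~\ref{lem:contraction} the maps $X_0\dto X_0^+\to Y_0$ are
birational contractions. At the generic point of a prime divisor of
$Y_0$, both $\cX$ and $\cX^+$ are isomorphic to $\cY$. So
$\cE^+|_{X_0^+}$ agrees with $\tau^+$ away from the strict transform of
$E$. By (b), $\tau^+\equiv0$.

\subsubsection*{Claim 3}
The map $X_0\dto X_0^+$ contracts $E$.

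\subsubsection*{Proof of Claim 3}
Otherwise it is an isomorphism in codimension one, and the pair on
$X_0^+$ is terminal. We have
$$
\cE^+|_{X_0^+}=-\beta E^++\tau^+ ,
$$
and $\beta>0$ by the negativity lemma, since this divisor is ample over
$Y_0$. The restriction of $L^+$ is the strict transform of $L_0$,
because on both $X'_0$ and $X^+_0$ the divisor $L$ is pulled back from
$Y_0$. Therefore $G=L^++(c/\beta)\,\cE^+$ restricts to the strict
transform of the ample divisor $H_0+c(1+1/\beta)\tau$. By
Proposition~\ref{prop:extension}, $G$ has an ample model $\cZ$ with
$Z_0=X_0$, and $\cX^+\dto\cZ$ is an isomorphism at the generic point of
every prime divisor of the central fiber.

By Proposition~\ref{prop:rigid} we may identify $\cZ$ with $\cX$, after
a finite base change. The composite $\cX\dto\cX^+\dto\cZ$ becomes a
crepant birational self-map $\varphi$ of $\cX$ which induces the
identity on $X_0$. The class of a Weil divisor on $\cX$ is a flat
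section of $\HH$, so it can be read off on $X_0$. On the general fiber
we find
\begin{equation}\label{eq:reflection}
  \varphi_*L\equiv L,\qquad \varphi_*\cE\equiv-\beta\,\cE .
\end{equation}
By the first relation and (b), $\varphi$ acts regularly on the generic
fiber of $\cY$. By Lemma~\ref{lem:separated} it is an automorphism of
the pair $(\cY,\cB_\cY)$, and it is the identity on $Y_0$.

Let $\mathcal G\to C$ be the automorphism group scheme of this pair. Its
fibers are smooth. By (c), the generic fiber has dimension $g$ and the
central fiber has dimension at most $g$. So at the unit element over $0$
the embedding dimension of $\mathcal G$ is at most $g+1$. The closure
of the generic identity component passes through this point and has
dimension $g+1$. Hence $\mathcal G$ is regular there, and the section
$\varphi$ lies in that closure. For general $s\in C$ we get
$\varphi_s\in\Aut^0(X_s,B_s)$, again by (c). So $\varphi_s$ acts
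trivially on $N^1(X_s)$. This contradicts \eqref{eq:reflection},
because $[E]\neq0$. \qed

By Claim~3, $\cE^+$ is numerically trivial on the central fiber, hence
on the nearby fibers. Let $p$ and $p^+$ be the projections from a common
resolution to $\cX$ and $\cX^+$. Then
$$
p^*(L+\varepsilon\cE)=(p^+)^*(L^++\varepsilon\cE^+)+F,\qquad F\geq0 .
$$
Since $\cX\dto\cX'$ is small and $L$ is pulled back from $\cY$ on
$\cX'$, we have $p_*(p^+)^*L^+=L$. Pushing forward by $p$, we obtain
$\varepsilon\cE\equiv p_*F$ on the general fiber. Now (iii) gives the
assertion. \qed

\subsubsection{Proof of Theorem~\ref{thm:main}}

Take $U$ as in Theorem~\ref{thm:deform}. Let $t\in U$ and let
$D\in\Lambda$ be big on $X_t$. We first show that all components of
$N_\sigma(D_t)$ have their classes in $\Lambda$.

The divisor $N_\sigma(D_t+\lambda H_t)$ decreases continuously with
$\lambda\geq0$. Let $\lambda_0$ be the least value for which the classes
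of all its components lie in $\Lambda$, and suppose that $\lambda_0>0$.
By (a),
$$
L=D+\lambda_0H-[N_\sigma(D_t+\lambda_0H_t)]
$$
is a rational class. So $L\in\Lambda$, and $L$ is big and movable on
$X_t$. There is a prime divisor $E$ with $[E]\notin\Lambda$ and
$\sigma_E(D_t+\lambda H_t)>0$ for $0\leq\lambda<\lambda_0$. As $E$ is
not a component of the divisor which we subtracted,
$\sigma_E(L_t-\varepsilon H_t)>0$ for small $\varepsilon>0$. By ($*$)
the ample model of $L_t$ contracts $E$. This contradicts
Theorem~\ref{thm:deform} (1).

A component of a negative part is not movable. By
Theorem~\ref{thm:deform} (2), the class $N=[N_\sigma(D_t)]\in\Lambda$ is
effective on every fiber. Proposition~\ref{prop:extension}, applied to
$D-N$ on a test curve, gives
$$
\vol(D_t)=\vol(D_t-N)=\vol_{\rm gen}(D-N)\leq\vol_{\rm gen}(D).
$$
By (ii) equality holds, and it also holds when $D_t$ is not big. By
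continuity we get (1) for all of $\Lambda_\R$. This space contains the
pull-backs by $\mu$ of all divisors in the theorem. The assertions on
big and pseudo-effective divisors follow at once.

Next let $D\in\Lambda_\R$ be big and let $s,t\in U$. The positivity of
$\sigma_E$ is an open condition on the big cone. So by rational
approximation, $[N_\sigma(D_t)]$ lies in $\Lambda_\R$ and contains an
effective divisor $N'$ on $X_s$. By (1), $\vol(D_s-N')=\vol(D_s)$. For a
big divisor $D_s$ and an effective divisor $N'$, this equality is
equivalent to $N'\leq N_\sigma(D_s)$ \cite[Theorem~A]{FKL16}. By
symmetry, $N_\sigma(D_s)$ and $N_\sigma(D_t)$ have the same $H$-degree.
The same criterion shows that $\sigma_{F_t}(D_t)$ is constant on $U$ for
every $\mu$-exceptional prime divisor $F$. So whether $N_\sigma(D_t)$ is
$\mu_t$-exceptional does not depend on $t\in U$. This proves (2) for big
divisors on the original family. The general case follows by adding
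small ample divisors.

For $n=2$, movable means nef, and (3) follows. Let $n=3$. It suffices to
show that a class $D\in\Lambda$ which is ample on the very general fiber
is ample on $X_t$ for all $t\in U$. If not, there is a $\lambda\geq0$
such that $L=D+\lambda H$ is nef but not ample on $X_t$. As $D_t$ is big,
$\lambda$ is rational and $L_t$ is semiample. For small rational
$\varepsilon>0$ the class $L_\varepsilon=L-\varepsilon H$ is ample on the
very general fiber. By (1) and (2), on $X_t$ it is movable and
$$
\vol(L_\varepsilon)=L_\varepsilon^3 .
$$
Movability implies that the contraction given by $L_t$ is small, so its
fibers have dimension at most one. Thus $L_t$ is $1$-ample, which is an
open condition \cite{To13}. So large multiples of $L_\varepsilon$ have no
cohomology in degrees $2$ and $3$, and Riemann--Roch gives
$$
\hat h^1(L_\varepsilon)=\vol(L_\varepsilon)-L_\varepsilon^3=0
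$$
for the asymptotic cohomology on $X_t$. But if
$\hat h^i(L_t-\varepsilon H_t)=0$ for all $i>0$ and all small
$\varepsilon$, then $L_t$ is ample \cite[Theorem~4.1]{dFKL07}. This is a
contradiction. \qed

\subsection{Finiteness of cones}

Theorem~\ref{thm:main} concerns the classes which come from the total
space. When the Picard number cannot jump, it describes the whole cones.

\begin{corollary}
  Let $(X,B)\to T$ be a family of Calabi--Yau pairs with
  $H^1(\cO_{X_t})=H^2(\cO_{X_t})=0$ for all $t$. Up to linear
  isomorphism, only finitely many spaces $N^1(X_t)_\R$ with their volume
  functions, pseudo-effective cones and cones of movable classes occur.
  For $n\leq3$ one may include the nef cones.
\end{corollary}

\begin{proof}
  Over an \'etale cover of an open subset of $T$, all divisor classes on
  all fibers come from the total space \cite[Theorem~1.3]{CLZ25}. Apply
  Theorem~\ref{thm:main} and use noetherian induction.
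\end{proof}

In particular, in an algebraic family of Calabi--Yau threefolds, the
jumping loci of \cite{Wi92} and \cite{Lu24} lie in a proper algebraic
subset.

Our argument for the nef cone stops in dimension four. There a small
contraction may disappear under deformation without affecting the
volume, as happens for a Lagrangian plane in a holomorphic symplectic
fourfold.

\begin{question}
  Does part (3) of Theorem~\ref{thm:main} hold in every dimension?
\end{question}

\section{A log canonical example}

Theorem~\ref{thm:main} fails for log canonical pairs, already on
surfaces. This can be seen from the classical description of
$(-2)$-curves on anticanonical rational surfaces.

Let $\Gamma\subset\mathbb P^2$ be a smooth cubic with a flex as origin,
and let $a_1,\dots,a_9\in\Gamma$ be linearly independent over $\Z$. Let
$X_t$ be the blow-up of $\mathbb P^2$ in
$$
a_1+t,\quad a_2-t,\quad a_3,\ \dots,\ a_9 ,
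$$
where $t$ ranges over the open set $T\subset\Gamma$ on which these
points are distinct. With $B_t$ the strict transform of $\Gamma$, the
pair $(X_t,B_t)$ is log canonical and $K_{X_t}+B_t\sim0$. Write
$\delta=[B_t]$ and let $e_i$ be the exceptional classes. For $k\geq1$
put
$$
\alpha_k=e_1-e_2+k\delta,\qquad \eta_k=e_2+(k+1)\alpha_k,\qquad
D_k=\eta_k+\delta .
$$
Then $\alpha_k^2=-2$, $\eta_k^2=-1$, $\eta_k\cdot\delta=1$, $D_k^2=1$ and
$D_k\cdot\alpha_k=-(k+1)$. By Riemann--Roch, $\eta_k$ is effective on
every fiber.

For very general $t$ the nine points are independent, so every curve
other than $B_t$ meets $B_t$. Hence $\eta_k=[A]+m\delta$ with $A$
irreducible, $A\cdot\delta=1$ and $m\geq0$. Adjunction gives $A^2\geq-1$,
so $m=0$. It follows that $D_k$ is nef, of volume $1$.

Now choose $t_k$ with $2t_k=a_2-a_1+k\sum a_i$. These points are
pairwise distinct, so almost all lie in $T$. On $X_{t_k}$ the line bundle
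$\alpha_k$ is trivial along $B_{t_k}$. Since
$h^2(\alpha_k-\delta)=h^0(-\alpha_k)=0$, the restriction sequence gives
$h^1(\alpha_k)\geq1$. As $\chi(\alpha_k)=0$ and $h^2(\alpha_k)=0$, the
class $\alpha_k$ is effective. So $D_k$ is not nef on $X_{t_k}$, and its
Zariski decomposition shows that its volume is larger than $1$. No
non-empty open subset of $T$ avoids all the $t_k$.

\end{document}
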